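\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Prolongations and set-theoretic equations of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prolongation computes the lowest possible graded piece of a secant ideal. We ask when this piece already cuts out the $r$-th secant variety of a high Veronese re-embedding of a smooth variety. We prove that it does for $r\le 14$, which includes the first case where catalecticant minors fail, and that it does not for $r\ge 22$ in dimension at least $9$. The latter answers a question of Buczy\'nski, Ginensky and Landsberg in the negative. Along the way we separate secant varieties from cactus varieties by equations of the least possible degree, and we decompose all prolongations for the cubic Veronese variety.
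\end{abstract}

\maketitle

\section{Introduction}

Prolongation is a linear algebra construction that turns equations of a projective variety into equations of its secant varieties. We work over $\cc$.

\begin{defn}
Let $A$ be a vector space of forms of degree $d$. Its $j$-th \emph{prolongation} $A^{(j)}$ consists of the forms of degree $d+j$ whose partial derivatives of order $j$ all lie in $A$.
\end{defn}

Write $Y^{\{r\}}$ for the $r$-th secant variety of $Y$, the closure of the union of the spans of $r$ points of $Y$. Sidman and Sullivant \cite[Theorem 1.2]{SS} proved that if $I(Y)$ contains no form of degree less than $d$ and $A=I(Y)_d$, then
\[
A^{((d-1)(r-1))}=I(Y^{\{r\}})_{r(d-1)+1}.
\]
The case $d=2$ is due to Landsberg and Manivel \cite{LM1}. The theorem describes one graded piece of the secant ideal, and it leaves open how much of the secant variety that piece determines. We study this for Veronese re-embeddings, where $d=2$. Recall that the $r$-th \emph{cactus variety} of $Y$ is the closure of the union of the spans of its subschemes of length at most $r$.

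\begin{thm}\label{thm:main}
Let $X\subset\pp^s$ be a smooth irreducible variety of dimension $n$, and fix $r\geq 1$. Let $X_e$ be the $e$-th Veronese re-embedding of $X$, inside its linear span, and let $A=I(X_e)_2$. The following hold for all sufficiently large $e$.
\begin{enumerate}
\item If $r\le 14$, the zero set of $A^{(r-1)}$ is exactly $X_e^{\{r\}}$.
\item If $n\ge 6$ and $r\ge 14$, then $A^{(r-1)}$ does not vanish on the $r$-th cactus variety of $X_e$.
\item If $n\ge 9$ and $r\ge 22$, the zero set of $A^{(r-1)}$ is strictly larger than $X_e^{\{r\}}$.
\end{enumerate}
For $X=\pp^n$, part (1) holds for all $e\ge 2r$, and the case $r=14$ of part (2) holds for all $e\ge5$.
\end{thm}

Buczy\'nski, Ginensky and Landsberg \cite[\S1.2]{BGL} asked whether, for fixed $n$ and $r$, the $r$-th secant variety of $v_e(\pp^n)$ is cut out by forms of degree at most $r+1$ for infinitely many $e$. Part (3) shows that the answer is no in general. In fact, no bounded number of further graded pieces is enough (Corollary \ref{cor:higher}).

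The positive results known to us all concern cases where the secant and cactus varieties agree. For sufficiently ample embeddings the prolongation generates the secant ideal if $n\le2$ or $r\le3$ \cite{ENP,CLPS}. Set-theoretically, catalecticant minors cut out the cactus variety \cite{BB}. With \cite{CJN}, this settles the cases $r\le13$, $n\le3$, and $r=14$ with $n\le5$. The new case of part (1) is thus $r=14$, $n\ge6$, where the cactus variety is larger and no minors of matrices of linear forms can succeed \cite{Bu}.

For $r=14$, Ga{\l}\k{a}zka, Ma\'ndziuk and Rupniewski \cite{GMR} gave an algorithm that tells the two varieties apart. The first explicit equations separating a secant variety from a cactus variety were found by Dole\v{z}\'alek and Micha{\l}ek \cite{DM}. They treat Segre products of three factors, and for $r=14$ their equations have degree $4370$. Our equations are for Veronese embeddings and have degree $15$. In part (2), neither the degree $r+1$ nor the bound $r\ge14$ can be lowered.

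Theorem \ref{thm:main} does not settle every case. The question of \cite{BGL} remains open for $15\le r\le21$ with $n\geq 4$, and for $r\ge15$ with $4\le n\le8$. Part (1) makes no claim about generation of the ideal.

The paper is organized as follows. Section \ref{sec:equiv} gives two ways to recognize elements of a prolongation. Section \ref{sec:cubic} computes the prolongations for the cubic Veronese variety, where one exceptional invariant appears. That invariant leads to parts (1) and (2) in Section \ref{sec:cactus}. The rest of the computation gives part (3) in Section \ref{sec:limits}.

\section*{Notations and Conventions}

Let $R$ be the homogeneous coordinate ring of $X$ and put $V=R_e$. The affine cone $\widehat X_e$ spans $V^*$, and forms of degree $k$ on $V^*$ are elements of $S^kV$. The polarization of $P\in S^kV$ is the symmetric tensor $\bP\in V^{\otimes k}$ with $\bP(\phi,\dots,\phi)=P(\phi)$.

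We write $S_\lambda$ for a Schur functor and $\lambda'$ for the conjugate partition. The letter $\Lambda$ denotes an exterior algebra on finitely many generators. If $B$ is a commutative algebra, then odd elements of $\Lambda\otimes B$ anticommute and even elements are central. Linear functionals are extended $\Lambda$-linearly.

\section{Prolongations: Two Reformulations}\label{sec:equiv}

In this section we record a test for membership in a prolongation, and a method for producing members.

\subsection{Prolongations and diagonals}

The test is standard; see \cite{LM2,SS}.

\begin{lemma}\label{lem:diag}
Let $P\in S^kV$ with $k\geq 2$, and regard $\bP$ as a function on $(\widehat X_e)^k$.
\begin{enumerate}
\item $P$ vanishes on $X_e^{\{r\}}$ if and only if $\bP$ vanishes on all tuples with at most $r$ distinct entries.
\item $P\in A^{(k-2)}$ if and only if $\bP(p,p,p_3,\dots,p_k)$ is identically zero.
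\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand $P(t_1p_1+\dots+t_rp_r)$ in the variables $t_i$. For (2), the derivatives of $P$ of order $k-2$ span the same space as the quadrics $\bP(\,\cdot\,,\cdot\,,p_3,\dots,p_k)$, because $\widehat X_e$ spans $V^*$.
\end{proof}

\subsection{Prolongations and elements of square zero}

The next lemma is a form of the symbolic method, close to the obstruction designs of B\"urgisser and Ikenmeyer \cite{BI}. Pogudin \cite{Po} uses exterior algebras in a similar way in differential algebra.

\begin{lemma}\label{lem:square}
Let $f\in\Lambda\otimes V$ be even, with $f^2=0$ in $\Lambda\otimes R$. Then the coefficient of any monomial of $\Lambda$ in $\phi(f)^{r+1}$, as a form in $\phi\in V^*$, belongs to $A^{(r-1)}$.
\end{lemma}

\begin{proof}
If $\phi=p_1+\dots+p_r$ with $p_i\in\widehat X_e$, then $\phi(f)$ is a sum of $r$ commuting elements of square zero. Hence $\phi(f)^{r+1}=0$, and the coefficients lie in $I(X_e^{\{r\}})_{r+1}=A^{(r-1)}$.
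\end{proof}

Products $f=\xi\xi'$ of two odd elements give catalecticant minors. To get past the cactus variety we will use an $f$ of a different shape.

\section{Computing Prolongations for the Cubic Veronese}\label{sec:cubic}

In this section $\dim W=N$, $V=S^3W$, and $A$ is the kernel of the multiplication map $S^2(S^3W)\to S^6W$. We decompose each prolongation of $A$ under $GL(W)$. The argument is modeled on Kostant's theorem relating a Casimir eigenspace to commutative subalgebras \cite{Ko}; see also \cite{LM3}.

\subsection{Shifted intersecting families}

Let $\cF$ be a finite set of three-element sets (\emph{triples}) of positive integers. A \emph{shift} of a triple $T$ replaces some $i\in T$ by a smaller positive integer not in $T$. We call $\cF$ \emph{shifted} if it is closed under shifts, and \emph{intersecting} if no two of its members are disjoint. The \emph{degree} of $i$ is the number of members containing $i$. The degrees of a shifted family form a partition, whose conjugate we denote by $\lambda(\cF)$.

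\begin{thm}\label{thm:cubic}
For $k\ge2$ we have $A^{(k-2)}\cong\bigoplus_{\cF}S_{\lambda(\cF)}W$, where $\cF$ runs over the shifted intersecting families of $k$ triples.
\end{thm}

\begin{proof}
The sum $\kappa$ of all transpositions in $\mathfrak S_{3k}$ acts on the $\lambda$-isotypic part of $W^{\otimes3k}$ by the scalar $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. Consider its action on $S^k(S^3W)$, with the $3k$ factors grouped into $k$ blocks. The $3k$ transpositions within blocks act trivially. We have $S^2(S^3W)=S^6W\oplus S_{(4,2)}W$, with $c(6)=15$ and $c(4,2)=5$. So the sum of the nine transpositions joining blocks $i$ and $j$ acts as $10\Pi_{ij}-1$, where $\Pi_{ij}$ symmetrizes those six factors. Therefore
\[
\kappa=3k-\binom k2+10\sum_{i<j}\Pi_{ij}\qquad\text{on }S^k(S^3W).
\]
The $\Pi_{ij}$ are orthogonal projections for a Hermitian inner product, and by Lemma \ref{lem:diag} their common kernel is $A^{(k-2)}$. Thus $A^{(k-2)}$ is the sum of the isotypic parts with $c(\lambda)=3k-\binom k2$.

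If $\lambda$ has at most $N$ parts, the multiplicity of $S_\lambda W$ in $S^k(S^3W)$ equals that of $S_{\lambda'}\cc^{3k}$ in $\bigwedge^k(\bigwedge^3\cc^{3k})$ \cite[I.8, Example 1]{Mac}. The weight space of weight $\lambda'$ in the latter has a basis indexed by the families $\cF$ of $k$ triples with degree sequence $\lambda'$. For such a family, let $e_i$ be the number of unordered pairs of members meeting in $i$ elements. Let $o$ be the number of shifts that take a member outside $\cF$. A triple $T$ has $\sum_{i\in T}(i-1)-3$ shifts, and exactly $e_2$ shifts of members stay inside $\cF$. Hence
\[
c(\lambda)=\sum_i(i-1)\lambda_i'-\sum_i\binom{\lambda_i'}2=(3k+e_2+o)-(e_1+2e_2)=3k-\binom k2+o+e_0 .
\]
So $c(\lambda)=3k-\binom k2$ exactly when $\cF$ is shifted and intersecting. In that case every basis vector of weight $\lambda'$ comes from a shifted family and is a highest weight vector. The multiplicity is then the number of these families.
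\end{proof}

\begin{cor}\label{cor:bound}
If $S_\lambda W\neq0$ occurs in $A^{(k-2)}$, then $k+\lambda_1\le 2N+2$, unless $N=6$, $k=10$ and $\lambda=(5^6)$.
\end{cor}

\begin{proof}
Let $\lambda=\lambda(\cF)$ and $t=\lambda_1$. Then $t$ is the largest integer used by $\cF$, and $\lambda'_1\le N$.

Suppose that some member avoids both $1$ and $2$. By shifting, $\cF$ contains all ten triples in $\{1,\dots,5\}$, and no further triple meets all of these. Then $k=10$, $\lambda=(5^6)$ and $k+t=15$, so the inequality holds if $N\ge7$.

Otherwise, let $a$ members contain $1$ but not $2$, and let $b$ members contain $2$ but not $1$. Since $\cF$ is shifted, $b\le a$, and exactly $t-2$ members contain both. Thus $k+t=2t-2+a+b\le2(t-2+a)+2=2\lambda_1'+2$.
\end{proof}

\subsection{The exceptional family}

We need a formula for the invariant attached to the exceptional case. Let $F$ be a symmetric trilinear form on a space with basis $x_1,\dots,x_6$. Put $\vartheta_a=\sum_i\vartheta_{ai}x_i$ for $0\le a\le4$, where the $\vartheta_{ai}$ are generators of $\Lambda$. Define $D(F)$ by
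\begin{equation}\label{eq:D}
\prod_{0\le a<b<c\le4}F(\vartheta_a,\vartheta_b,\vartheta_c)=D(F)\prod_{a,i}\vartheta_{ai},
\end{equation}
with the factors in any fixed order. It is an $SL_6$-invariant of degree $10$.

\begin{lemma}\label{lem:D}
The polynomial $D$ is not zero.
\end{lemma}

\begin{proof}
Form the left side $\omega(F)$ of \eqref{eq:D} with $30$ basis vectors $x_i$ in place of six. It lies in $\bigwedge^{30}(\cc^5\otimes\cc^{30})$. It is $SL_5$-invariant, being the image of a generator of $\bigwedge^{10}(\bigwedge^3\cc^5)$. By the skew Cauchy formula, the $SL_5$-invariants form an irreducible $GL_{30}$-module. This module contains the monomial $\prod_a\prod_{i\le6}\vartheta_{ai}$.

Let $F$ be a sum of ten squarefree cubic monomials in disjoint sets of variables, and match these with the ten factors of $\omega(F)$. Choosing one term of each factor from its own set of variables gives a monomial of $\Lambda$ that arises in only one way. So $\omega(F)\ne0$. By equivariance, the values of $\omega$ span the whole irreducible module. Hence the coefficient of $\prod_a\prod_{i\le6}\vartheta_{ai}$ is not identically zero. That coefficient is $\pm D$ of the restriction of $F$ to $x_1,\dots,x_6$.
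\end{proof}

\section{Prolongations and Cactus Varieties}\label{sec:cactus}

In this section we build equations of degree $15$ and prove parts (1) and (2) of Theorem \ref{thm:main}. The model is the Pfaffian that detects smoothability of algebras of length $8$ in \cite{CEVV}.

\subsection{The equations}

Let $\eta$ be a skew-symmetric and $\sigma$ a symmetric $4\times4$ matrix, whose entries $\eta_{ab}$ ($a<b$) and $\sigma_{ab}$ ($a\le b$) are distinct generators of $\Lambda$. Given odd elements $\theta_0,\dots,\theta_4,u_1,\dots,u_4$ of $\Lambda\otimes B$, put
\begin{equation}\label{eq:f}
\begin{aligned}
g&=\sum_{1\le a<b\le4}\eta_{ab}\theta_a\theta_b+\sum_{a,b=1}^4\sigma_{ab}\theta_au_b,\\
h&=u_1\theta_2\theta_3\theta_4+\theta_1u_2\theta_3\theta_4+\theta_1\theta_2u_3\theta_4+\theta_1\theta_2\theta_3u_4,\\
f&=\theta_0g+h.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:f}
For every commutative algebra $B$, the element $f$ is even and $f^2=0$.
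\end{lemma}

\begin{proof}
We have $(\theta_0g)^2=0$. Each term of $h$ contains three of $\theta_1,\dots,\theta_4$, so $h^2=0$ and $\theta_a\theta_bh=0$ for $a,b\geq1$. Also $\theta_ah=-u_a\theta_1\theta_2\theta_3\theta_4$. Hence $gh=\sum\sigma_{ab}u_bu_a\theta_1\theta_2\theta_3\theta_4$, which is zero because $\sigma$ is symmetric.
\end{proof}

Now let $B$ be a graded Gorenstein algebra with Hilbert function $(1,6,6,1)$. Let $\ell$ be a nonzero functional on $B$ that vanishes in degrees at most $2$, and let $F$ be the trilinear form $\ell(xx'x'')$ on $B_1$. Choose bases $x_i$ of $B_1$ and $y_i$ of $B_2$ with $\ell(x_iy_j)=\delta_{ij}$. Using new generators of $\Lambda$, set
\begin{equation}\label{eq:theta}
\theta_a=\alpha_a+\vartheta_a+\zeta_a,\qquad u_a=\beta_a+\mu_a.
\end{equation}
Here $\alpha_a$ and $\beta_a$ are generators, $\vartheta_a=\sum_i\vartheta_{ai}x_i$ for all $a$, $\mu_a=\sum_i\mu_{ai}x_i$ for $a=1,2$, and $\zeta_a=\sum_i\zeta_{ai}y_i$ for $a=0,2$. The other $\mu_a$ and $\zeta_a$ are zero.

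\begin{prop}\label{prop:key}
If $D(F)\ne0$, then $\ell(f)^{15}\ne0$.
\end{prop}

\begin{proof}
In sums, $a$ and $b$ run from $1$ to $4$. We regard $\alpha=(\alpha_1,\dots,\alpha_4)$ and $\beta$ as column vectors and put $\rho=\sigma\alpha$. The entries of $\rho$ are even.

\medskip
\noindent\emph{Step 1: a coefficient of $\ell(f)^{15}$.}
Let $\bar g$ and $\bar h$ be $g$ and $h$ with $\zeta_2$ set to zero. Then $\bar g$ has degree at most $2$ in the grading of $B$. Call its quadratic part $g_2$. Its linear part is
\[
\Gamma=\sum_i\Gamma_ix_i=\rho_1\mu_1+\rho_2\mu_2+\sum_b\Big(\sum_a\eta_{ab}\alpha_a-(\sigma\beta)_b\Big)\vartheta_b .
\]
Moreover $\ell(g)=-\sum_i\zeta_{2i}K_i$, where
\[
K=\sum_iK_ix_i=\sigma_{12}\mu_1+\sigma_{22}\mu_2+\sum_b\eta_{2b}\vartheta_b .
\]
We have
\[
\ell(f)=\alpha_0\ell(g)+\sum_j\zeta_{0j}\ell(y_jg)+\ell(\vartheta_0g)+\ell(h),
\]
a sum of four even elements. Fix $i$ and a four-element set $I\subset\{1,\dots,6\}$. Consider the terms of $\ell(f)^{15}$ that contain $\alpha_0$ and all six $\vartheta_{0j}$, and whose $\zeta$-variables are exactly $\zeta_{2i}$ and the $\zeta_{0j}$ with $j\in I$. These terms use the four summands $1$, $4$, $6$ and $4$ times, and $\zeta_{2i}$ comes from the first summand. Up to a nonzero constant, their sum is $\alpha_0\zeta_{2i}\prod_{j\in I}\zeta_{0j}$ times
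\begin{equation}\label{eq:coef}
K_i\prod_{j\in I}\Gamma_j\cdot Y,\qquad\text{where }Y=\ell(\vartheta_0g_2)^6\,\ell(\bar h)^4 .
\end{equation}
It suffices to show that one of the elements \eqref{eq:coef} is nonzero. Adjoin a commuting variable $z$ and one more odd generator $\epsilon$, and set
\[
\Omega=\prod_{i=1}^6(\mu_{1i}+z\Gamma_i)(\mu_{2i}+\epsilon K_i)\cdot Y .
\]
The coefficient of $\epsilon z^4$ in $\Omega$ is a $\Lambda$-linear combination of the elements \eqref{eq:coef}. We will show that it is nonzero.

\medskip
\noindent\emph{Step 2: eliminating $\mu$.}
The coefficient matrix of $(\mu_1+z\Gamma,\ \mu_2+\epsilon K)$ with respect to $(\mu_1,\mu_2)$ is
\[
J=\begin{pmatrix}1+z\rho_1&z\rho_2\\ \epsilon\sigma_{12}&1+\epsilon\sigma_{22}\end{pmatrix}.
\]
Its entries are even, and it is invertible. So both expressions vanish under a unique substitution $\mu_a=\sum_bM_{ab}\vartheta_b$, where $M$ is a $4\times4$ matrix with even entries and with last two rows zero. The eight entries in its first two rows are determined by
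\begin{equation}\label{eq:M}
\begin{aligned}
M_{1b}+z\Big(\sum_a(\eta+\sigma M)_{ab}\alpha_a-(\sigma\beta)_b\Big)&=0,\\
M_{2b}+\epsilon(\eta+\sigma M)_{2b}&=0 .
\end{aligned}
\end{equation}
Therefore
\[
\Omega=(\det J)^6\prod_{i=1}^6\prod_{a=1}^2\Big(\mu_{ai}-\sum_bM_{ab}\vartheta_{bi}\Big)\cdot Y.
\]
Each of these twelve odd factors annihilates their product, so we may make the substitution in $Y$.

After substituting, $g_2=\sum_{a<b}\tilde\eta_{ab}\vartheta_a\vartheta_b$, and the cubic part of $\bar h$ is $\sum_a(-1)^{a-1}\tilde\beta_a\prod_{b\ne a}\vartheta_b$, where
\begin{equation}\label{eq:tilde}
\tilde\eta=\eta+\sigma M-(\sigma M)^T,\qquad\tilde\beta=\beta+(\tr M)\alpha-M\alpha .
\end{equation}
To see the second formula, consider a term of $\bar h$ with $\mu_a$ in position $a$ and $\alpha_b$ in position $b\ne a$. Only the parts $M_{aa}\vartheta_a$ and $M_{ab}\vartheta_b$ of $\mu_a$ survive. They contribute $M_{aa}\alpha_b$ to $\tilde\beta_b$ and $-M_{ab}\alpha_b$ to $\tilde\beta_a$.

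Now $\ell(\vartheta_0g_2)$ is a sum of six even terms of square zero, and $\ell(\bar h)$ is a sum of four. By \eqref{eq:D}, $Y$ becomes
\[
\pm\,6!\,4!\,D(F)\prod_{a<b}\tilde\eta_{ab}\prod_a\tilde\beta_a
\]
times the product of all thirty $\vartheta_{ai}$. This last product kills the terms $M_{ab}\vartheta_{bi}$ in the twelve factors above.

\medskip
\noindent\emph{Step 3: a Jacobian.}
Collect the ten generators $\eta_{ab},\beta_a$ in a column $w$, and the eight unknown entries of $M$ in a column $\mathbf m$. Equations \eqref{eq:M} and \eqref{eq:tilde} take the form
\[
(1+E)\mathbf m+E'w=0,\qquad\tilde w=w+G\mathbf m .
\]
The entries of $E$ are even, those of $E'$ and $G$ are odd, and all involve only $z,\epsilon,\alpha,\sigma$. The matrix $1+E$ is a direct sum of four copies of $J$. With $H=-(1+E)^{-1}E'$ we get $\tilde w=(1+GH)w$. So the product of the entries of $\tilde w$ is $\det(1+GH)$ times the product of the entries of $w$.

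Matrices with odd entries satisfy $\tr (GH)^j=-\tr (HG)^j$ for $j\geq1$. Applying $\det=\exp\tr\log$ gives $\det(1+GH)\det(1+HG)=1$. Hence
\[
\det(1+GH)=\frac{(\det J)^4}{\det(1+E-E'G)} .
\]
The vector $(1+E-E'G)\mathbf m$ is the left side of \eqref{eq:M} at $w=-G\mathbf m$. There $\eta+\sigma M=(\sigma M)^T$ and $\beta=M\alpha-(\tr M)\alpha$. So its entries are
\[
M_{1b}+z\rho_b(M_{11}+M_{22})\qquad\text{and}\qquad M_{2b}+\epsilon(\sigma_{b1}M_{12}+\sigma_{b2}M_{22}).
\]
Only $M_{11},M_{12},M_{22}$ occur in the terms with $z$ or $\epsilon$. Therefore
\[
\det(1+E-E'G)=\det\begin{pmatrix}1+z\rho_1&0&z\rho_1\\ z\rho_2&1&z\rho_2\\0&\epsilon\sigma_{12}&1+\epsilon\sigma_{22}\end{pmatrix}=\det J .
\]
We conclude that $\Omega$ equals $\pm\,6!\,4!\,D(F)(\det J)^9$ times the product of all the generators $\mu_{ai},\vartheta_{ai},\eta_{ab},\beta_a$. None of these generators occurs in $J$.

\medskip
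\noindent\emph{Step 4: nonvanishing.}
Since $\det J=(1+z\rho_1)+\epsilon\big((1+z\rho_1)\sigma_{22}-z\rho_2\sigma_{12}\big)$, the coefficient of $\epsilon z^4$ in $(\det J)^9$ is
\[
9\left(\binom94\rho_1^4\sigma_{22}-\binom83\rho_1^3\rho_2\sigma_{12}\right).
\]
Put $\tau_a=\sigma_{1a}\alpha_a$, so that $\rho_1=\tau_1+\dots+\tau_4$. The part of $\rho_2\sigma_{12}$ involving $\sigma_{22}$ is $-\sigma_{22}\tau_2$. Thus $\sigma_{22}\tau_1\tau_2\tau_3\tau_4$ has coefficient $9(126\cdot24+56\cdot6)\ne0$.
\end{proof}

\subsection{The zero set for $r\le14$}

We use the following known results.

\begin{enumerate}
\item[(a)] For $e\ge2r$, the $(r+1)$-minors of the $(r,e-r)$ catalecticant matrix cut out the $r$-th cactus variety of $v_e(\pp^s)$ as a set \cite[Theorem 1.5]{BB}.
\item[(b)] A finite Gorenstein scheme of length at most $14$ is smoothable, unless it is local with Hilbert function $(1,6,6,1)$ \cite[Theorem 6.17, Remark 6.18]{CJN}. Smoothability does not depend on the smooth ambient variety \cite[\S2]{BGL}.
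\item[(c)] A local Gorenstein algebra with Hilbert function $(1,6,6,1)$ is isomorphic to its associated graded algebra \cite{ER}. It is smoothable if and only if its cubic form $F$ lies on the Iliev--Ranestad divisor, which is the unique $SL_6$-invariant divisor of degree $10$ \cite[Theorem 1.1 and the discussion after it]{Je}. By Lemma \ref{lem:D}, this condition is $D(F)=0$.
\item[(d)] For $X\subset\pp^s$ smooth and $e\gg0$, the variety $X_e^{\{r\}}$ is the set-theoretic intersection of $v_e(\pp^s)^{\{r\}}$ with the span of $X_e$ \cite[\S1.1]{BGL}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Equations of $v_e(\pp^s)^{\{r\}}$ of degree $r+1$ restrict to elements of $A^{(r-1)}$. By (d), it is enough to treat $X=\pp^s$ with $e\ge2r$.

Let $\phi\ne0$ be a zero of $A^{(r-1)}$. The minors in (a) belong to $A^{(r-1)}$, so $\phi$ is in the cactus variety. Since $e\ge r-1$, every subscheme of length $r$ spans a $\pp^{r-1}$, and these spans vary in a family over the projective Hilbert scheme. Their union is therefore closed. So $\phi$ lies in the span of a scheme $Z$ of length at most $r$, which we take to be minimal.

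Choose an affine chart containing $Z$, and identify $V$ with the polynomials of degree at most $e$. Then $\phi$ is a functional on $B=\mathcal O(Z)$ that vanishes on no nonzero ideal. Hence $B$ is Gorenstein. If $Z$ is smoothable, its span is a limit of spans of at most $r$ points, and $\phi\in X_e^{\{r\}}$.

Suppose that $Z$ is not smoothable. By (b) and (c), $r=14$ and $B$ is as in Proposition \ref{prop:key}, with $D(F)\neq0$. Both $\phi$ and $\ell$ generate the $B$-module $B^*$, so there is a unit $v\in B$ with $\phi(v\,\cdot)=\ell$. The fourth power of the maximal ideal of $B$ is zero, so $v$ and all the $x_i,y_i$ lift to polynomials of degree at most $3$. Form $f$ from these lifts by \eqref{eq:f} and \eqref{eq:theta}. Then $vf$ has degree at most $15\le e$, and its square is zero by Lemma \ref{lem:f}. Finally $\phi(vf)^{15}=\ell(f)^{15}\ne0$. By Lemma \ref{lem:square}, $\phi$ is not a zero of $A^{(13)}$, a contradiction.
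\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $F$ general, so that $D(F)\ne0$ and its apolar algebra $B$ has Hilbert function $(1,6,6,1)$. Since $n\ge6$, an affine chart of $X$ contains a disjoint union $Z$ of $\operatorname{Spec}B$ and points $p_1,\dots,p_{r-14}$. The functional $\phi=\ell+\sum\operatorname{ev}_{p_i}$ lies in the span of $Z$.

Choose odd $\Lambda$-valued regular functions $\theta_a,u_a$ on the chart that restrict to \eqref{eq:theta} on $\operatorname{Spec}B$. At each $p_i$, let $u_1,\theta_2,\theta_3,\theta_4$ take four new generators of $\Lambda$ as values, and let the other functions vanish. Then $f(p_i)$ is the product $\omega_i$ of these four generators, and $f\in\Lambda\otimes V$ for $e\gg0$. The part of $\phi(f)^{r+1}$ divisible by every $\omega_i$ is a nonzero multiple of $\ell(f)^{15}\prod_i\omega_i\neq0$. Now apply Lemmas \ref{lem:square} and \ref{lem:f}.

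If $X=\pp^n$ and $r=14$, take the $x_i$ to be coordinates and the $y_i$ to be quadrics. Then $\theta_0$ and $\theta_2$ have degree $2$, and the other $\theta_a,u_a$ have degree at most $1$. So $f$ has degree at most $5$.
\end{proof}

\section{Application to the Degrees of Defining Equations}\label{sec:limits}

In this section we find many points at which all secant equations of low degree vanish, and deduce part (3) of Theorem \ref{thm:main}. The main step turns Corollary \ref{cor:bound} into a bound on orders of vanishing. Let $\bx_1,\dots,\bx_k$ be sets of $n$ variables each.

\begin{prop}\label{prop:order}
Let $n\ge6$. Let $Q(\bx_1,\dots,\bx_k)$ be a nonzero homogeneous polynomial that is symmetric in the $\bx_i$ and vanishes whenever two of them are equal. Then $\deg Q\ge4k-2n-4$.
\end{prop}

\begin{proof}
Among the monomials of $Q$, choose one that has degree at least $4$ in as many of the sets $\bx_i$ as possible. By symmetry we may assume that these sets are $\bx_{j+1},\dots,\bx_k$. Let $Q'(\bx_1,\dots,\bx_j)\neq0$ be the coefficient in $Q$ of the part of this monomial in those sets. Then $Q'$ is homogeneous and symmetric, and it vanishes on the diagonals. By maximality it has degree at most $3$ in each $\bx_i$. Since $\deg Q\ge\deg Q'+4(k-j)$, it is enough to show that $4j-\deg Q'\le2n+4$.

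This is clear for $j\le1$. For $j\ge2$, homogenize $Q'$ to degree $3$ in each set. By Lemma \ref{lem:diag}, we obtain an element of the prolongation in Theorem \ref{thm:cubic}, with $N=n+1\ge7$. Its weight in the homogenizing variable is $3j-\deg Q'$. So $3j-\deg Q'\le\lambda_1$ for some $\lambda$ that occurs. Corollary \ref{cor:bound} gives $4j-\deg Q'\le j+\lambda_1\le2n+4$.
\end{proof}

The bound is attained for $n+1\le k\le\binom{n+2}2$ by $\det(b_i(\bx_j))^2$, where the $b_i$ are $1$, the $n$ variables, and $k-n-1$ distinct quadratic monomials.

\begin{ex}
The bound fails for $n=5$ and $k=10$. The exceptional module $S_{(5^6)}W$ gives a polynomial $Q$ of degree $25$. By Lemma \ref{lem:diag}, $Q$ is the polarization of an equation of degree $10$ for $v_e(\pp^5)^{\{9\}}$, for every $e\ge3$. The polarization of a $10\times10$ catalecticant minor is a product of two alternating polynomials, each of order at least $5+2\cdot4=13$ at the origin. So these minors never span the prolongation, although the secant and cactus varieties agree here. This contradicts the conjecture of Sidman and Smith \cite{SSm}, in the form for cactus varieties stated in \cite{AP}. For nonreducedness of cactus schemes at larger $n$ and $r$, see \cite{Os}.
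\end{ex}

\begin{defn}
A \emph{third-order functional in $n$ variables} is an element of $V^*$ of the form $\psi\circ\iota|_V$. Here $\iota\colon R\to\cc[[x_1,\dots,x_n]]$ is an algebra homomorphism, and $\psi$ is a linear functional vanishing on $\langle x_1,\dots,x_n\rangle^4$. The number $n$ need not be $\dim X$.
\end{defn}

\begin{thm}\label{thm:vanish}
Suppose that $n\ge6$ and $7m<8r-2n+4$. Then every $P\in I(X_e^{\{r\}})_m$ vanishes at every third-order functional $\phi$ in $n$ variables. In particular, $A^{(r-1)}$ vanishes at $\phi$ if $r\ge2n+4$.
\end{thm}

\begin{proof}
Suppose that $P(\phi)\ne0$. Applying $\iota$ to each factor of $\bP$ gives a symmetric power series in $\bx_1,\dots,\bx_m$ on which $\psi^{\otimes m}$ is nonzero. So this series has a nonzero homogeneous part $Q$ of degree at most $3m$. By Lemma \ref{lem:diag}, $Q$ vanishes on all tuples with at most $r$ distinct entries.

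Choose a partition of $\{1,\dots,m\}$, with as few blocks as possible, such that $Q$ stays nonzero after identifying the $\bx_i$ within each block. It has at least $r+1$ blocks, so the number $k$ of singleton blocks is at least $2r+2-m$. By minimality, the restricted polynomial vanishes when two singleton variables are identified. It is also symmetric in them. Take a nonzero coefficient with respect to the variables of the other blocks. Proposition \ref{prop:order} applies to it and gives $3m\ge4(2r+2-m)-2n-4$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\phi_0$ be a third-order functional in $9$ variables, and let $p_1,\dots,p_{r-22}\in\widehat X_e$. We claim that every $P\in A^{(r-1)}$ vanishes at $\phi=\phi_0+\sum p_i$. Expand $P(\phi)$ by multilinearity. Terms in which some $p_i$ is repeated vanish by Lemma \ref{lem:diag}. Every other term is the value at $\phi_0$ of a derivative of $P$ of order at most $r-22$. Such a derivative lies in $A^{(r'-1)}$ for some $r'\ge22$, so it vanishes at $\phi_0$ by Theorem \ref{thm:vanish}. It remains to find such a $\phi$ outside $X_e^{\{r\}}$.

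First let $X=\pp^9$. On an affine chart, choose distinct points $q_0,\dots,q_{r-22}$. Choose a nonzero combination of partial derivatives of order at most $3$ at $q_0$, and nonzero multiples of evaluation at the other $q_i$. These data depend on
\[
9+\binom{12}{3}+10(r-22)=10r+9
\]
parameters. For $e\gg0$, Hermite interpolation shows that their sum $\phi$ determines them up to finitely many choices. The cone over $v_e(\pp^9)^{\{r\}}$ has dimension at most $10r$. So a general such $\phi$ lies outside it.

For arbitrary $X$, choose linear forms $t_0,\dots,t_9$ defining a dominant projection $\pi\colon X\dashrightarrow\pp^9$, and use the chart $t_0\neq0$. Restriction of functionals from $V$ to $S^e\langle t_0,\dots,t_9\rangle$ maps the cone over $X_e^{\{r\}}$ into the cone over $v_e(\pp^9)^{\{r\}}$. General points $q_i$ lift to points of $X$ at which $\pi$ is defined and smooth. In particular $\pi$ has a formal section at $q_0$. Hence the general functional chosen above is the restriction of a functional $\phi_0+\sum p_i$ on $V$ of the required form. That functional lies outside $X_e^{\{r\}}$.
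\end{proof}

\begin{cor}\label{cor:higher}
Let $n\ge6$, $e\ge3$ and $r(n+1)<\binom{n+3}3$. Then $v_e(\pp^n)^{\{r\}}$ is not cut out set-theoretically by forms of degree less than $(8r-2n+4)/7$.
\end{cor}

\begin{proof}
The third-order functionals at one point of $\pp^n$ form a vector space of dimension $\binom{n+3}3$. It is not contained in the cone over the secant variety, which has dimension at most $r(n+1)$. Apply Theorem \ref{thm:vanish}.
\end{proof}

Taking $r$ as large as the corollary allows, about $n^2/6$, shows that forms of degree at least $(8/7-o(1))r$ are needed as $n\to\infty$, however large $e$ is.

\end{document}
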